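\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}\ }

\title{The distance to the cut locus in Finsler geometry\\
and the sharp range of its Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\sub{1.1.}
We study the length of the characteristics of the viscosity solution of
\begin{equation}\label{HJ}
H(x,\nabla u)=1\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega .
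\end{equation}
If the sets $\{H(x,\cdot)<1\}$ are smooth uniformly convex bodies containing the origin, then $u$ is the distance from $\partial\Omega$ in a Finsler metric, and the characteristics are the geodesics normal to the boundary. We therefore use geometric language from the start.

Let $M$ be a connected manifold of dimension $n\ge2$. Let $\varphi$ be a smooth Finsler metric on $M$, forward and backward complete, whose unit spheres have positive principal curvatures. Write $d(y,X)$ for the distance from $y$ to $X$. Let $\Omega\subset M$ be a domain which is locally the region on one side of a $C^2$ graph, and put $u(X)=d(\partial\Omega,X)$. Denote by $\xi(y,t)$ the unit speed geodesic leaving $y\in\partial\Omega$ in the inner normal direction. The \emph{distance to the cut locus} and the \emph{cut locus} are
\[
\ell(y)=\sup\{t\ge0:\ u(\xi(y,t))=t\},\qquad
\Sigma=\{\xi(y,\ell(y)):\ \ell(y)<\infty\}.
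\]
For $C^{2,1}$ boundaries, Li and Nirenberg \cite{LN} identified $\Sigma$ with the singular set of $u$ and proved the following.

\begin{thmA}
If $\partial\Omega\in C^{2,1}_{loc}$, then $\min(N,\ell)$ is locally Lipschitz on $\partial\Omega$ for every $N>0$.
\end{thmA}

In particular $\Sigma$ has locally finite $(n-1)$-dimensional measure. The smooth Riemannian case is due to Itoh and Tanaka \cite{IT}. Castelpietra and Rifford \cite{CR} gave another proof of Theorem A, valid for $C^{2,1}$ Hamiltonians, and Metsch \cite{Me} has recently obtained a Lorentzian version.

Less is known for rougher boundaries. Examples in \cite[Appendix A]{LN} show that $\ell$ need not be Lipschitz when $\partial\Omega\in C^{2,\alpha}$, $\alpha<1$. In Minkowski spaces, Crasta and Malusa \cite{CM} proved that $\Sigma$ is a null set for $C^2$ boundaries, and that its dimension is at most $n-\alpha$ for $C^{2,\alpha}$ boundaries. For $C^{1,1}$ boundaries the singular set may have positive volume \cite{MM}, and we keep $C^2$ as a standing assumption.

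\sub{1.2.}
Theorem A says that $\ell$ has one bounded derivative if the curvature of $\partial\Omega$ has one. We ask in which Sobolev spaces $\ell$ inherits the regularity of the curvature.

For $0<s\le1$ and $1\le p\le\infty$, let $W^{s,p}$ be the usual Sobolev--Slobodeckij space, with $W^{s,\infty}=C^{0,s}$. We write $\partial\Omega\in C^2\cap W^{2+s,p}_{loc}$ if $\partial\Omega$ is locally the graph of a $C^2$ function $f$ with $D^2f\in W^{s,p}_{loc}$. The choice of coordinates does not matter, since $W^{s,p}_{loc}$ is preserved by $C^1$ changes of variables and by multiplication by $C^1$ functions. The answer to our question is governed by the condition
\begin{equation}\label{range}
p>\max\Big\{\frac{n-2}{2},\ \frac{n-1}{2+s}\Big\}.
\end{equation}

\begin{thm}\label{main}
Let $0<s\le1$ and $1\le p\le\infty$ satisfy \eqref{range}, with $(n,s,p)\ne(3,1,1)$. If $\partial\Omega\in C^2\cap W^{2+s,p}_{loc}$, then
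\[
\min(N,\ell)\in W^{s,p}_{loc}(\partial\Omega)\qquad\mbox{for every }N>0 .
\]
\end{thm}

Theorem A is the case $s=1$, $p=\infty$. Condition \eqref{range} cannot be relaxed, even to allow equality.

\begin{thm}\label{sharp}
Let $0<s\le1$ and $1\le p\le\infty$, and suppose that \eqref{range} fails. Then there is a bounded, uniformly convex domain in Euclidean $\R^n$ with $\partial\Omega\in C^2\cap W^{2+s,p}$ and $\ell\notin W^{s,p}(\partial\Omega)$.
\end{thm}

Take $s=1$ and $p>1$, for example. Then $\partial\Omega\in C^2\cap W^{3,p}_{loc}$ implies $\min(N,\ell)\in W^{1,p}_{loc}$ \emph{if and only if} $p>(n-2)/2$. As in \cite{LN}, there is a consequence for the size of $\Sigma$.

\begin{cor}\label{cor}
If $\partial\Omega\in C^2\cap W^{3,p}_{loc}$ with $p>\max\{1,(n-2)/2\}$, then $\mathcal H^{n-1}(\Sigma\cap K)<\infty$ for every bounded set $K$.
\end{cor}

\begin{rem}
In $\R^n$ the reciprocal of the distance to the first conjugate point is the positive part of the largest principal curvature. It lies in $W^{s,p}_{loc}$ whenever the curvature does. So the restriction \eqref{range} comes entirely from the interaction between different boundary points.
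\end{rem}

\begin{rem}
The two theorems decide every triple $(n,s,p)$ with $0<s\le 1\le p\le\infty$ except $(3,1,1)$, which is not settled here. In that case we obtain the conclusion if $D^3f\in L\log L$ locally; see Remark \ref{llogl}.
\end{rem}

\sub{1.3.}
Here is an outline of the proof. In Section 3 we compare $\partial\Omega$ with the distance spheres tangent to it. These spheres, and the strict monotonicity of their curvature in the radius, come from \cite[Section 4]{LN}; see also \cite[Lemma 2.1]{CR}. The comparison reduces the problem to a perturbation of the study of
\[
\sup_{q\ne0}\frac{2\,(f(x+q)-f(x)-Df(x)\cdot q)}{|q|^2}.
\]
In $\R^n$ this corresponds to the two-point formula for the inscribed radius used by Andrews \cite{A} and Brendle \cite{Br}. One can translate $x$ and keep $q$ fixed, as Kinnunen \cite{K} did for the Hardy--Littlewood maximal function. This gives the case $p=\infty$ in a few lines. For finite $p$ it leads to averages over segments of arbitrary directions, and the corresponding maximal operator is unbounded on $L^p$ when $n\ge3$.

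The main point of the paper is that the directions are not arbitrary. Suppose that the maximal sphere at $x$ touches the boundary again at $y$, and let $r=|y-x|$. We bound the increment of $\ell$ at $x$ by the oscillation of a Taylor remainder of $f$ on a ball about $y$, of some radius $\rho\le r$. We also show that $x$ lies within distance $C\rho$ of a hyperplane through $y$, whose direction depends only on the dyadic cube of size $r$ containing $x$. Thus a small irregularity of the boundary is felt only in a thin slab. This is proved in Sections 4 and 5. In Section 6 we add up the volumes of the slabs. Two geometric series appear, and they give the two exponents in \eqref{range}. Theorem \ref{main} is proved in Section 7, and Theorem \ref{sharp} in Appendix A.

\section{Preliminaries}

For a unit vector $V$ at $X$, let $V^\flat=\varphi_v(X;V)$. The map $V\mapsto V^\flat$ is a diffeomorphism onto the dual unit sphere. The curvature assumption gives, locally uniformly in a chart,
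\begin{equation}\label{convex}
1-V^\flat\cdot V'\ge c\,|V-V'|^2\qquad\mbox{for unit vectors $V,V'$ at the same point.}
\end{equation}
The inner normal $\dot\xi(y,0)$ is the inward unit vector $V$ for which $V^\flat$ vanishes on $T_y\partial\Omega$. Thus $\xi$ is a $C^1$ map on $\partial\Omega\times\R$. We use the following standard facts; see \cite{BCS}.

\medskip\noindent{\it Fact 1.}
Closed bounded sets are compact, any two points are joined by a minimizing geodesic, and minimizing curves have no corners. A shortest curve from $\partial\Omega$ to a point of $\Omega$ is an arc $\xi(y,\cdot)|_{[0,t]}$. A shortest curve from a point outside $\overline\Omega$ to $\partial\Omega$ is an arc $\xi(y,\cdot)|_{[-t,0]}$.

\medskip\noindent{\it Fact 2.}
Let a unit speed geodesic $\gamma$ be minimizing on $[-\epsilon,t_0]$, with $\epsilon,t_0>0$. Then every unit speed geodesic with initial vector near $\dot\gamma(0)$ and length near $t_0$ is minimizing. Every pair $(z,X)$ near $(\gamma(0),\gamma(t_0))$ is joined by a unique minimizing geodesic, which depends smoothly on the pair. There $d$ is smooth, and
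\[
D_zd=-V_0^\flat,\qquad D_Xd=V_1^\flat,
\]
where $V_0,V_1$ are the initial and final unit velocities. In particular this applies to pairs of distinct, sufficiently close points.

\medskip
By the triangle inequality, for $0\le t<\infty$,
\begin{equation}\label{char}
t\le\ell(y)\quad\Longleftrightarrow\quad d(z,\xi(y,t))\ge t\ \mbox{ for all }z\in\partial\Omega .
\end{equation}

\begin{lem}\label{back}
The function $\ell$ is positive. If $0<t_0\le\ell(y_0)$ and $t_0<\infty$, then $\xi(y_0,\cdot)$ is minimizing on $[-\epsilon,t_0]$ for some $\epsilon>0$.
\end{lem}

\begin{proof}
By the inverse function theorem, $\xi$ is injective near $(y_0,0)$. For small $t>0$, a shortest curve from $\partial\Omega$ to $\xi(y_0,t)$ is an arc $\xi(y,\cdot)|_{[0,t']}$ with $t'\le t$ and $y$ near $y_0$. Hence $(y,t')=(y_0,t)$, and $\ell(y_0)>0$. In the same way $d(\xi(y_0,-\epsilon),\partial\Omega)=\epsilon$ for small $\epsilon$. Since $u(\xi(y_0,t))=t>0$ on $(0,t_0]$, the point $\xi(y_0,t_0)$ lies in $\Omega$. Any curve from $\xi(y_0,-\epsilon)$ to this point meets $\partial\Omega$, so its length is at least $\epsilon+t_0$.
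\end{proof}

\section{Distance Spheres}

\sub{3.1.}
From now on $m=n-1$. Fix $y_0\in\partial\Omega$ and a finite $t_0\in(0,\ell(y_0)]$. Choose coordinates in which $y_0=0$ and $\Omega$ is the region above the graph of $f(x)$, $x\in\R^m$. After multiplying $f$ by a cutoff function equal to $1$ near $0$, we may assume $f\in C^2_c(\R^m)$. All geometric statements refer to a neighborhood of $0$ in which $f$ has not been changed. We write $\hat x=(x,f(x))$, $\xi(x,t)=\xi(\hat x,t)$, $\ell(x)=\ell(\hat x)$, and
\[
A=D^2f,\qquad R(x,q)=f(x+q)-f(x)-Df(x)\cdot q .
\]
Positive constants $c,C$ may depend on $\varphi$, $\Omega$, $y_0$, $t_0$, $s$, $p$ and the choices just made. The least eigenvalue of a symmetric matrix is denoted by $\lambda_1$.

\begin{lem}\label{sphere}
There are $\delta\in(0,1)$, a compact interval $I$ with $t_0$ in its interior, and a function $\Psi(x,t,q)$, defined for $|x|,|q|<\delta$ and $t\in I$, with the following properties.

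{\rm(a)} The function $g_{x,t}(q):=\Psi(x,t,q)-R(x,q)$ has the same sign as $d(\widehat{x+q},\xi(x,t))-t$.

{\rm(b)} $\Psi$ and $D_q\Psi$ vanish at $q=0$. The matrix $D_q^2\Psi$ is $C^1$ in $(x,t,q)$ with bounded derivatives, and $\partial_tD_q^2\Psi\le-2c\,{\rm Id}$.
\end{lem}

\begin{proof}
For $(x,a,\pi,t)$ near $(0,0,Df(0),t_0)$, consider the unit speed geodesic of length $t$ from $(x,a)$ whose initial covector $V_0^\flat$ is a positive multiple of $(-\pi,1)$. Its endpoint $X$ depends smoothly on $(x,a,\pi,t)$. By Lemma \ref{back} and Fact 2, $d(z,X)$ is smooth for $z$ near $y_0$, and $\partial_{z_n}d<0$. So near $y_0$ the sphere $\{d(\cdot,X)=t\}$ is the graph of a function $\psi(\cdot\,;x,a,\pi,t)$ which is smooth in all its variables. At $x$ this function has value $a$ and gradient $\pi$. Moreover $d(\cdot,X)<t$ above the graph and $d(\cdot,X)>t$ below it. Put
\[
\Psi(x,t,q)=\psi\big(x+q;x,f(x),Df(x),t\big)-f(x)-Df(x)\cdot q .
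\]
As $f\in C^2$, everything follows except the last inequality of (b).

By continuity it suffices to prove that inequality at $(0,t_0,0)$. Let $V(q)$ be the final velocity of the minimizing geodesic from $(q,\Psi(0,t_0,q))$ to $\xi(0,t_0)$. Differentiate the identity $d\big((q,\Psi(0,t,q)),\xi(0,t)\big)=t$ at $t=t_0$. With \eqref{convex} this gives
\[
-|\partial_{z_n}d|\;\partial_t\Psi(0,t_0,q)=1-V(q)^\flat\cdot V(0)\ge c\,|V(q)-V(0)|^2 .
\]
One recovers $q$ from $V(q)$ by running the geodesic flow backwards for time $t_0$, so $|q|\le C|V(q)-V(0)|$. Hence $\partial_t\Psi(0,t_0,q)\le-c|q|^2$, with equality at $q=0$. The inequality follows.
\end{proof}

For smooth submanifolds the next lemma is known; see \cite{BP}. We include the proof for $C^2$ boundaries.

\begin{lem}\label{cont}
The function $\ell:\partial\Omega\to(0,\infty]$ is continuous.
\end{lem}

\begin{proof}
Upper semicontinuity follows from \eqref{char}. Let $0<t_0<\ell(y_0)$, and apply Lemma \ref{sphere}. For some $t_1>t_0$ in $I$ we have $g_{0,t_1}\ge0$, so $D^2g_{0,t_0}(0)$ is positive definite by (b). Therefore $g_{x,t_0}\ge0$ on a fixed neighborhood of $q=0$, for all small $x$. Since minimizing curves have no corners, $y_0$ is the only boundary point nearest to $\xi(0,t_0)$. So the boundary points nearest to $\xi(x,t_0)$ tend to $y_0$ as $x\to0$. By (a), $\ell(x)\ge t_0$ for small $x$.
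\end{proof}

\sub{3.2.}
From here through Section 7 we assume $\ell(y_0)<\infty$ and take $t_0=\ell(y_0)$. Let $U$ be an open ball about $0$ in $\R^m$, of radius less than $\delta/4$, such that $\ell(U)$ lies in the interior of $I$. For $x\in U$ put
\[
S(x,t)=D_q^2\Psi(x,t,0),\qquad g_x=g_{x,\ell(x)},\qquad B(x)=D^2g_x(0)=S(x,\ell(x))-A(x).
\]
By \eqref{char}, $g_x(q)\ge0$ for $|q|<\delta$. In particular $B(x)\ge0$.

\begin{lem}\label{three}
If $U$ is small enough, every $x\in U$ is of at least one of the following types:

{\rm(i)} $B(x)$ is singular;

{\rm(ii)} $\ell(x')-\ell(x)\le C|x'-x|$ for all $x'\in U$;

{\rm(iii)} $B(x)$ is positive definite, and $g_x(q)=0$ for some $q$ with $0<|q|<\delta/2$.
\end{lem}

\begin{proof}
Suppose $B(x)$ is positive definite, and put $t=\ell(x)$, $X=\xi(x,t)$. Take $t_k\downarrow t$ and $z_k\in\partial\Omega$ with $d(z_k,\xi(x,t_k))<t_k$. A subsequence of $z_k$ converges to a point $z$ with $d(z,X)=t$. For large $k$ the functions $g_{x,t_k}$ are nonnegative on a fixed neighborhood of $0$, so $z\ne\hat x$. If $z$ lies on the graph of $f$ over $\{|\cdot|<\delta/4\}$, then (iii) holds.

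Otherwise $z$ is outside a fixed neighborhood of $y_0$. Let $\gamma:[0,t]\to M$ be a minimizing geodesic from $z$ to $X$, and let $V=\dot\gamma(t)$. The point $z$ is a continuous function of $(X,V,t)$, and this function equals $y_0$ at $(\xi(0,t_0),\dot\xi(0,t_0),t_0)$. So $|V-\dot\xi(x,t)|\ge c$ once $U$ is small, and by \eqref{convex}
\[
V^\flat\cdot\dot\xi(x,t)\le1-2c_1
\]
for some $c_1>0$. Fix a small $\epsilon>0$. For $Y$ near $\xi(0,t_0)$, Fact 2 gives, in a chart,
\[
u(Y)\le t-\epsilon+d(\gamma(t-\epsilon),Y)\le t+V^\flat\cdot(Y-X)+C|Y-X|^2 .
\]
Let $x'\in U$ with $t'=\ell(x')>t$, and take $Y=\xi(x',t')$. Then $u(Y)=t'$ and
$Y-X=(t'-t)\dot\xi(x,t)+O(|x'-x|+(t'-t)^2)$. Hence
\[
2c_1(t'-t)\le C|x'-x|+C(t'-t)^2 .
\]
The constants do not change when $U$ shrinks. So we may assume $C\osc_U\ell\le c_1$, and (ii) follows.
\end{proof}

\sub{3.3.}
Let $x$ and $x'=x+h$ be in $U$, with $t=\ell(x)<t'=\ell(x')$. Since $g_{x',t'}\ge0$, Lemma \ref{sphere}(b) gives
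\begin{equation}\label{test}
c\,(t'-t)\,|q'|^2\le g_{x',t}(q')\le \Psi(x,t,q')-R(x',q')+C|h||q'|^2\qquad\mbox{for }|q'|<\delta .
\end{equation}
Letting $q'\to0$ along an eigenvector of $B(x)$, we find
\begin{equation}\label{focal}
t'-t\le C\big(\lambda_1(B(x))+|A(x')-A(x)|+|h|\big).
\end{equation}
If $x$ is of type (iii), the choice $q'=q$ gives
\begin{equation}\label{transl}
t'-t\le C|h|+C|q|^{-2}\,|R(x',q)-R(x,q)| .
\end{equation}

\begin{prop}\label{holder}
If $\omega$ is a modulus of continuity of $A$, then
\[
|\ell(x')-\ell(x)|\le C\big(|x'-x|+\omega(|x'-x|)\big)\qquad\mbox{for }x,x'\in U.
\]
\end{prop}

\begin{proof}
We may assume $\ell(x')>\ell(x)$. For type (ii) there is nothing to prove. For type (i) use \eqref{focal}. For type (iii) use \eqref{transl} and the formula $R(x,q)=\int_0^1(1-\tau)A(x+\tau q)q\cdot q\,d\tau$.
\end{proof}

\section{Main Estimates I}

\sub{4.1.}
We first approximate $f$ by quadratic polynomials on all scales, in the manner of Campanato \cite{Ca}. For $j\ge0$, let $Q_j(z)$ be the half-open dyadic cube of side $2^{-j}$ containing $z\in\R^m$. Let $P_{j,z}$ be the polynomial of degree at most two such that $f-P_{j,z}$ and its first and second derivatives have mean zero on the concentric cube $3Q_j(z)$. Put
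\[
a_j(z)=\frac1{|3Q_j(z)|}\int_{3Q_j(z)}|A-D^2P_{j,z}|,\qquad b_j(z)=\sum_{i\ge j}a_i(z).
\]
Thus $a_j$ is a mean oscillation of $A$, and it is constant on dyadic cubes of side $2^{-j}$. Let $T_x$ be the second order Taylor polynomial of $f$ at $x$, and let
\[
E_x=f-T_x .
\]

By Poincar\'e's inequality, the mean of $|f-P_{j,z}|$ on $3Q_j(z)$ is at most $C4^{-j}a_j(z)$. Let $|z'-z|\le2^{-j}$ and $j'\in\{j,j+1\}$. Then $Q_{j'}(z')\subset3Q_j(z)$. Since all norms on quadratic polynomials are equivalent, we get for $\sigma=0,1,2$
\begin{equation}\label{P1}
|D^\sigma(P_{j,z}-P_{j',z'})|\le C2^{(\sigma-2)j}\big(a_j(z)+a_{j'}(z')\big)\quad\mbox{on }\{|\cdot-z|\le2^{1-j}\}.
\end{equation}
As $f\in C^2$, we have $P_{j,z}\to T_z$ when $j\to\infty$. Summing \eqref{P1} therefore gives
\begin{equation}\label{P2}
|D^\sigma(P_{j,z}-f)(z)|\le C\sum_{i\ge j}2^{(\sigma-2)i}a_i(z).
\end{equation}
This bounds the coefficients of $P_{j,z}-T_z$ at $z$, so
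\begin{equation}\label{P3}
|D^\sigma(P_{j,z}-T_z)|\le C2^{(\sigma-2)j}b_j(z)\quad\mbox{on }\{|\cdot-z|\le2^{1-j}\}.
\end{equation}

\sub{4.2.}
Next we attach a direction to each dyadic cube $Q$ of side $2^{-k}\le1$ which meets $U$. Fix $x_Q\in Q\cap U$, and let $A_Q$ be the mean of $A$ on $3Q$. Choose $t_Q\in I$ minimizing $|\lambda_1(S(x_Q,t)-A_Q)|$, and put
\[
B_Q=S(x_Q,t_Q)-A_Q .
\]
Let $v_Q$ be a unit eigenvector of $B_Q$ for an eigenvalue of largest absolute value. For $x\in Q\cap U$ write $v_k(x)=v_Q$.

Let $x$ be of type (iii), with $q$ as in Lemma \ref{three}. Put $B=B(x)$ and $r=|q|$, and define $k\ge0$, $\Lambda$, $\eta$ and $w$ by
\begin{equation}\label{data}
2^{-k-1}<r\le2^{-k},\qquad \Lambda=\|B\|,\qquad \eta=r+b_k(x),\qquad w=\frac{|Bq|+\eta r}{\Lambda}.
\end{equation}
Here $\|\cdot\|$ is the operator norm.

\begin{lem}\label{slab}
There is a constant $C_1\ge1$, independent of $x$ and $q$, such that $|q\cdot v_k(x)|\le C_1w$.
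\end{lem}

\begin{proof}
Let $Q=Q_k(x)$ and $t=\ell(x)$. By \eqref{P3} and the Lipschitz continuity of $S$,
\[
\|S(x_Q,t)-A_Q-B\|\le C\eta .
\]
The function $\lambda(\tau)=\lambda_1(S(x_Q,\tau)-A_Q)$ decreases at a rate of at least $2c$. By the choice of $t_Q$,
\[
2c\,|t-t_Q|\le|\lambda(t)-\lambda(t_Q)|\le2|\lambda(t)|\le2\lambda_1(B)+C\eta\le2|Bq|/r+C\eta .
\]
Consequently $\|B-B_Q\|\le C\Lambda w/r$, and so $|B_Qq|\le C\Lambda w$. Now $\|B_Q\|\,|q\cdot v_Q|=|B_Qq\cdot v_Q|$. Hence
\[
\Lambda|q\cdot v_Q|\le\|B_Q\|\,|q\cdot v_Q|+\|B-B_Q\|\,r\le C\Lambda w. \qedhere
\]
\end{proof}

\sub{4.3.}
For $x\in U$ and $0\le k\le j$, consider the slab
\[
\Pi_{k,j}(x)=\{z:\ |z-x|\le2^{1-k},\ \ |(z-x)\cdot v_k(x)|\le3C_12^{-j}\}.
\]
Put $\mathcal M_{k,j}a(x)=\sup_{\Pi_{k,j}(x)}a$. The increments of $\ell$ will be controlled by the functions
\begin{equation}\label{G}
G_j(x)=b_j(x)+\sum_{k=0}^{j}\sum_{i=j}^\infty(1+j-k)^2\,4^{k-i}\,\mathcal M_{k,j}a_i(x),\qquad j\ge0 .
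\end{equation}

\begin{lem}\label{osc}
Let $x\in U$ and $0\le k\le j$. Suppose $|y-x|\le2^{-k}$ and $|(y-x)\cdot v_k(x)|\le2C_12^{-j}$. Then, on the ball $Z=\{|\cdot-y|\le2^{-j}\}$,
\[
4^k\osc_ZE_x\le C\max_{k\le i\le j}2^{i-j}G_i(x).
\]
\end{lem}

\begin{proof}
Write $E_x=(f-P_{j,y})+(P_{j,y}-T_x)$. For $z\in Z$, compare $f(z)$ with $P_{j,z}(z)$ by \eqref{P2}, and $P_{j,z}$ with $P_{j,y}$ by \eqref{P1}. Since $Z\subset\Pi_{k,j}(x)$, this gives
\[
4^k\sup_Z|f-P_{j,y}|\le C\sum_{i\ge j}4^{k-i}\sup_Za_i\le CG_j(x).
\]
For the second part we use the chain $P_{j,y},P_{j-1,y},\dots,P_{k,y},P_{k,x},T_x$. By \eqref{P1} and \eqref{P3},
\[
\sup_Z|D(P_{j,y}-T_x)|\le C\sum_{i=k}^j2^{-i}a_i(y)+C2^{-k}b_k(x).
\]
For $k\le i\le j$ we have $y\in\Pi_{k,i}(x)$, so $4^{k-i}a_i(y)\le(1+i-k)^{-2}G_i(x)$. Therefore
\[
4^k\osc_Z(P_{j,y}-T_x)\le C\sum_{i=k}^j\frac{2^{i-j}G_i(x)}{(1+i-k)^2}+C2^{k-j}G_k(x),
\]
and the lemma follows.
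\end{proof}

\section{Main Estimates II}

In this section we prove a pointwise inequality, valid for every $C^2$ boundary. Put
\[
e_h(x)=|h|+|A(x+h)-A(x)|+\int_0^1|A(x+\tau h)-A(x)|\,d\tau .
\]

\begin{prop}\label{point}
If $x$ and $x+h$ are in $U$, then
\begin{equation}\label{pw}
\ell(x+h)-\ell(x)\le Ce_h(x)+C\sup_{j\ge0}\ \min(1,2^j|h|)\,G_j(x).
\end{equation}
\end{prop}

\begin{proof}
Denote the supremum by $\mathcal G$, and put $x'=x+h$, $t=\ell(x)$, $t'=\ell(x')$. We may assume $t'>t$ and $\mathcal G<\infty$. For type (ii) the claim is clear, and for type (i) it follows from \eqref{focal}. So let $x$ be of type (iii). We use the notation \eqref{data} and put $y=x+q$. By Lemma \ref{sphere}(b),
\begin{equation}\label{exp}
g_x(\zeta)=\tfrac12B\zeta\cdot\zeta+\chi(\zeta)-E_x(x+\zeta),\qquad \chi(0)=0,\quad|D\chi(\zeta)|\le C|\zeta|^2,
\end{equation}
where $\chi(\zeta)=\Psi(x,t,\zeta)-\frac12S(x,t)\zeta\cdot\zeta$.

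\medskip\noindent{\bf Case 1.} $r\le2|h|$.

Apply Lemma \ref{osc} with $j=k$. The ball $Z$ contains $x$, and $E_x(x)=0$, so $|E_x(y)|\le Cr^2G_k(x)$. Since $g_x(q)=0$, \eqref{exp} gives
\[
\lambda_1(B)\le r^{-2}Bq\cdot q\le CG_k(x)+Cr .
\]
Here $2^k|h|\ge1/4$, so \eqref{pw} follows from \eqref{focal}.

\medskip
In the remaining cases $r>2|h|$. We shall use \eqref{test} with $q'=q$ or $q'=q-h$, so that $r/2\le|q'|\le3r/2<\delta$. Writing $f=T_x+E_x$, we have
\[
R(x',q')=\tfrac12A(x)q'\cdot q'+E_x(x'+q')-E_x(x')-DE_x(x')\cdot q' .
\]
Also $|E_x(x')|\le|h|^2e_h(x)$ and $|DE_x(x')|\le|h|e_h(x)$. Insert this in \eqref{test} and subtract $g_x(q)=0$, written as in \eqref{exp}. Since $|\chi(q')-\chi(q)|\le Cr^2|h|$, the result is
\begin{equation}\label{basic}
c\,r^2(t'-t)\le\tfrac12(Bq'\cdot q'-Bq\cdot q)+E_x(y)-E_x(x'+q')+Cr^2e_h(x).
\end{equation}

\medskip\noindent{\bf Case 2.} $r>2|h|$ and $w\le|h|$.

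Here we move the second contact point together with $x$; that is, $q'=q$. Choose $j\ge k$ with $2^{-j-1}<|h|\le2^{-j}$. By Lemma \ref{slab}, $|q\cdot v_k(x)|\le C_12^{-j}$, so Lemma \ref{osc} applies. Since $x'+q'=y+h\in Z$, \eqref{basic} gives
\[
t'-t\le C\max_{k\le i\le j}2^{i-j}G_i(x)+Ce_h(x)\le C\mathcal G+Ce_h(x).
\]

\medskip\noindent{\bf Case 3.} $r>2|h|$ and $w>|h|$.

Here we keep the second contact point fixed; that is, $q'=q-h$. The terms with $E_x$ in \eqref{basic} cancel, and
\[
\tfrac12(Bq'\cdot q'-Bq\cdot q)\le|Bq||h|+\tfrac12\Lambda|h|^2\le2\Lambda w|h| .
\]
Hence
\begin{equation}\label{case3}
t'-t\le C|h|\,\frac{|Bq|}{r^2}+C|h|\,\frac\eta r+Ce_h(x).
\end{equation}
As $2^k|h|\le1$, we have $|h|\eta/r\le|h|+2\mathcal G$. This finishes the proof if $|Bq|\le\eta r$.

Suppose $|Bq|>\eta r$, and put $\rho=|Bq|/\Lambda$. Then $w/2<\rho\le r$. Choose $j\ge k$ with $2^{-j-1}<\rho\le2^{-j}$. By Lemma \ref{slab}, $|q\cdot v_k(x)|\le2C_12^{-j}$, so Lemma \ref{osc} applies again. We now use that $g_x\ge0$ at the point
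\[
\zeta=q-Bq/\Lambda .
\]
Since $0\le B\le\Lambda\,{\rm Id}$, we have $|\zeta|\le r$, $|\zeta-q|=\rho$, and
\[
\tfrac12(B\zeta\cdot\zeta-Bq\cdot q)\le-\frac{|Bq|^2}{\Lambda}+\frac{|Bq|^2}{2\Lambda}=-\tfrac12\rho|Bq| .
\]
Thus, by \eqref{exp},
\[
0\le g_x(\zeta)-g_x(q)\le-\tfrac12\rho|Bq|+Cr^2\rho+\osc_ZE_x .
\]
With Lemma \ref{osc} this yields
\[
\frac{|Bq|}{r^2}\le C+C2^j4^k\osc_ZE_x\le C+C\max_{k\le i\le j}2^iG_i(x).
\]
For $i\le j$ we have $2^i|h|\le w/\rho<2$. So the first term in \eqref{case3} is at most $C|h|+C\mathcal G$, and \eqref{pw} is proved.
\end{proof}

\section{Main Estimates III}

For $p<\infty$ and an open set $O\subset\R^m$ we write
\[
[a]_O^p=\int_O\int_O\frac{|a(x)-a(x')|^p}{|x-x'|^{m+sp}}\,dx\,dx'\quad(s<1),\qquad
[a]_O^p=\int_O|Da|^p\quad(s=1).
\]
Put $a^*=\sup_{i\ge0}2^ia_i$.

\begin{prop}\label{norms}
Let $1\le p<\infty$ and assume \eqref{range}.

{\rm(a)} If $s<1$, then $\sum_{j\ge0}2^{jsp}\|G_j\|^p_{L^p(U)}\le C[A]^p_{\R^m}$.

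{\rm(b)} If $s=1$, then $\|\sup_{j\ge0}2^jG_j\|_{L^p(U)}\le C\|a^*\|_{L^p(\R^m)}$.
\end{prop}

\begin{proof}
Let $0\le k\le j\le i$, and set
\[
\alpha=j-k,\qquad\beta=i-j,\qquad\Theta_{\alpha\beta}=2^{(m-1)\alpha+m\beta}.
\]
If $Q'$ is a dyadic cube of side $2^{-i}$, call $\{x\in U:\Pi_{k,j}(x)\cap Q'\ne\emptyset\}$ its \emph{shadow}. The shadow lies within distance $2^{1-k}$ of $Q'$, so it meets at most $C$ dyadic cubes $Q$ of side $2^{-k}$. In each such $Q$ the vector $v_k$ is constant, and the shadow is a convex set lying between two hyperplanes at distance $C2^{-j}$. Hence
\begin{equation}\label{shadow}
|\mbox{shadow of }Q'|\le C2^{-(m-1)k-j}=C\,\Theta_{\alpha\beta}\,|Q'| .
\end{equation}

(a) Since $a_i$ is constant on each $Q'$, \eqref{shadow} gives
$\|\mathcal M_{k,j}a_i\|^p_{L^p(U)}\le C\Theta_{\alpha\beta}\|a_i\|_p^p$.
Put $\varepsilon_i=2^{is}\|a_i\|_p$. By Jensen's inequality,
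\[
\sum_i\varepsilon_i^p\le C\sum_i2^{i(m+sp)}\iint_{|z-z'|\le C2^{-i}}|A(z)-A(z')|^p\,dz\,dz'\le C[A]^p_{\R^m}.
\]
From \eqref{G},
\[
2^{js}\|G_j\|_{L^p(U)}\le\sum_{\beta\ge0}2^{-\beta s}\varepsilon_{j+\beta}
+C\sum_{\alpha,\beta\ge0}(1+\alpha)^2\,2^{-\alpha\left(2-\frac{m-1}p\right)}\,2^{-\beta\left(2+s-\frac mp\right)}\varepsilon_{j+\beta}.
\]
Condition \eqref{range} says precisely that the two quantities in parentheses are positive. So (a) follows from Minkowski's inequality in $j$.

(b) Fix $\alpha,\beta$ and put
\[
K_{\alpha\beta}=\sup_{i\ge\alpha+\beta}\ \mathcal M_{i-\alpha-\beta,\,i-\beta}(2^ia_i).
\]
We show that the supremum over scales costs only a factor $1+\alpha+\beta$, by the covering argument familiar from shifted maximal functions. Given $\lambda>0$, call a dyadic cube of side $2^{-i}\le1$ \emph{heavy} if $2^ia_i>\lambda$ on it. The maximal heavy cubes are disjoint, and their union is $\{a^*>\lambda\}$. The set $\{K_{\alpha\beta}>\lambda\}$ is the union of the shadows of the heavy cubes with $i\ge\alpha+\beta$.

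Let $Q_0$ be a maximal heavy cube, of side $2^{-i_0}$. The shadows of its subcubes with $i\ge i_0+\alpha+\beta$ all lie within distance $2^{1-i_0}$ of $Q_0$. There are at most $\alpha+\beta$ other generations of subcubes. By \eqref{shadow}, the shadows from each of these generations have total measure at most $C\Theta_{\alpha\beta}|Q_0|$. Therefore
\[
|\{K_{\alpha\beta}>\lambda\}|\le C(1+\alpha+\beta)\,\Theta_{\alpha\beta}\,|\{a^*>\lambda\}|,
\]
and $\|K_{\alpha\beta}\|^p_{L^p(U)}\le C(1+\alpha+\beta)\Theta_{\alpha\beta}\|a^*\|_p^p$. Finally, by \eqref{G},
\[
\sup_j2^jG_j\le2a^*+\sum_{\alpha,\beta\ge0}(1+\alpha)^2\,4^{-\alpha}8^{-\beta}K_{\alpha\beta}.
\]
The series of $L^p$ norms converges, since $p>(m-1)/2$ and $p>m/3$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The statement is local. If $\ell(y_0)=\infty$, then $\min(N,\ell)$ is constant near $y_0$ by Lemma \ref{cont}. Otherwise we are in the situation of Section 3.2, with $A\in W^{s,p}(\R^m)$, and it suffices to show that $\ell\in W^{s,p}(U)$. For $p=\infty$ this is Proposition \ref{holder}. For $p<\infty$ there are three cases.

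\medskip\noindent{\bf Case 1.} $s<1$.

By symmetry, $[\ell]_U^p$ is twice the integral of $(\ell(x+h)-\ell(x))_+^p\,|h|^{-m-sp}$ over the pairs $x,x+h\in U$. For these pairs $|h|<1$. We estimate the two terms in \eqref{pw}. Jensen's inequality and the substitution $h\mapsto\tau h$ give
\[
\int_{|h|<1}\|e_h\|^p_{L^p(U)}\,|h|^{-m-sp}\,dh\le C+C[A]^p_{\R^m}.
\]
Splitting into the shells $2^{-\nu-1}\le|h|<2^{-\nu}$, we see that the second term contributes at most
\[
C\sum_{\nu\ge0}\Big(\sum_{j\ge0}\min\big(2^{(\nu-j)s},2^{(j-\nu)(1-s)}\big)\,2^{js}\|G_j\|_{L^p(U)}\Big)^p .
\]
This is finite by Young's convolution inequality and Proposition \ref{norms}(a).

\medskip\noindent{\bf Case 2.} $s=1$ and $p>1$.

By Poincar\'e's inequality, $a^*$ is at most a constant times the Hardy--Littlewood maximal function of $|DA|$. So $a^*\in L^p$, and $G^*=\sup_j2^jG_j$ is in $L^p(U)$ by Proposition \ref{norms}(b). From \eqref{pw},
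\begin{equation}\label{dq}
|\ell(x+h)-\ell(x)|\le C\big(e_h(x)+e_{-h}(x+h)\big)+C|h|\big(G^*(x)+G^*(x+h)\big).
\end{equation}
Since $\|e_h\|_{L^p(U)}\le C|h|$, the difference quotients of $\ell$ are bounded in $L^p$. Hence $\ell\in W^{1,p}(U)$.

\medskip\noindent{\bf Case 3.} $s=p=1$.

The hypotheses now force $n=2$, so $U$ is an interval. Put $\Gamma(x)=\int_0^x(1+|A'|)$, and let $U_0$ be the set of $x\in U$ such that
\[
\ell(x')-\ell(x)\le C_2\,|\Gamma(x')-\Gamma(x)|\qquad\mbox{for all }x'\in U.
\]
This set is relatively closed. By \eqref{focal} we can fix $C_2$ so that $U_0$ contains all points of types (i) and (ii). Then every $x\in U\setminus U_0$ is of type (iii). Since $g_x''(q)$ is continuous in $(x,q)$, the zeros $q\ne0$ of $g_x$ stay away from $0$, locally uniformly in $x\in U\setminus U_0$. As $R$ is $C^1$, \eqref{transl} shows that $\ell$ is locally Lipschitz on $U\setminus U_0$.

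We claim that $\ell$ has no local minimum in $U\setminus U_0$. Suppose $x$ is one, and put $t=\ell(x)$, $X=\xi(x,t)$, $y=x+q$ and $F(z,Y)=d(\hat z,Y)$. For $x'$ near $x$ we have $t\le\ell(x')$. So $F(x,\xi(x',t))$ and $F(y,\xi(x',t))$ are at least $t$, with equality at $x'=x$. Thus the covectors $F_Y(x,X)$ and $F_Y(y,X)$ both annihilate the vector $\xi_x(x,t)$.

This vector is not zero. Indeed, differentiating the identity $F_z(x',\xi(x',t))=0$ gives
\[
-F_{zY}(x,X)\cdot\xi_x(x,t)=F_{zz}(x,X)=|\partial_{z_n}d|\,B(x)>0 .
\]
As $n=2$, the two covectors are proportional. They are unit covectors, and they are close to each other if $\delta$ and $I$ were chosen small. So they are equal. The minimizing geodesics from $\hat x$ and $\hat y$ to $X$ then have the same length and the same final velocity. Hence $y=x$, a contradiction.

It follows that on each component of $U\setminus U_0$, the function $\ell$ is monotone, or first increases and then decreases. If both endpoints $a<b$ of the component are in $U_0$, the variation of $\ell$ on $[a,b]$ is therefore at most $2C_2(\Gamma(b)-\Gamma(a))$. There are at most two other components, and on each the variation is at most $2|I|$. Moreover $|\ell(x')-\ell(x)|\le C_2|\Gamma(x')-\Gamma(x)|$ for $x,x'\in U_0$. Hence $\ell$ has bounded variation on $U$. The last inequality and the local Lipschitz property off $U_0$ also show that $\ell$ maps null sets to null sets. Since $\ell$ is continuous, it is absolutely continuous by the Banach--Zarecki theorem. This completes the proof of Theorem \ref{main}. \qed

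\begin{rem}\label{llogl}
Let $n=3$ and $|DA|\in L\log L$. Then $a^*$, which has compact support, is integrable. Proposition \ref{norms}(b) with $p=1$ gives $G^*\in L^1(U)$. By \eqref{dq} the difference quotients of $\ell$ are uniformly integrable, so $\ell\in W^{1,1}(U)$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $(n-1)/3\le\max\{1,(n-2)/2\}$, Theorem \ref{main} applies with $s=1$. The graph of a continuous real valued function in $W^{1,1}_{loc}(\R^m)$ obeys the area formula, and so has locally finite $\mathcal H^m$ measure \cite{MSZ}. For large $N$, the set $\Sigma\cap K$ lies in the image under the $C^1$ map $\xi$ of the graph of $\min(N,\ell)$ over a compact subset of $\partial\Omega$.
\end{proof}

\section{Appendix A}

\noindent{\bf Proof of Theorem \ref{sharp}.}
Since \eqref{range} fails, $p$ is finite, $m\ge3$, and one of the following holds:
\[
\mbox{\bf Case 1: }\ (2+s)p\le m;\qquad\qquad\mbox{\bf Case 2: }\ 2p\le m-1 .
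\]
We put many small dents in a smooth convex surface of revolution. In Case 1 a dent will affect $\ell$ in all directions, and in Case 2 only in a slab.

\sub{8.1. The domain.}
Write points of $\R^n$ as $z=(z_0,x)$ with $x\in\R^m$. For $k\ge k_0$ let $J_k=[2^{-k},\frac32\,2^{-k}]$, and let $Q_k$ be the interior of the cube $J_k^m$. Here $k_0$ is so large that $Q_k\subset\{|x|<1/4\}$.

Choose a smooth function $F$ on $\R$ with $F(0)=F'(0)=0$ and $0\le F''\le1$. In Case 1 let $F''$ vanish exactly on $\{0\}\cup\bigcup_kJ_k$. In Case 2 let $F''\equiv1$. Put
\[
\Delta(a,b)=F(a)-F(b)-F'(b)(a-b)\ge0 .
\]
Since $F''>0$ in the gaps next to $J_k$, there is $\gamma_k>0$ such that $\Delta(a,b)\ge\gamma_k$ whenever $a\in J_k$ and $b\in\bigcup_{i\ne k}J_i$.

Fix a smooth $\phi$ with compact support in $\{|x|<1\}$, such that $0\le\phi\le1$ and $\phi=1$ on $\{|x|\le1/2\}$. Choose numbers $L=L_k\ge100$ with $2^{-kp}\log L_k\to\infty$. Divide $Q_k$ into $N_k^m$ equal cubes, called cells, and write their side as $10L\epsilon$. Let
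\[
\Phi_k(x)=\theta\epsilon^2\sum_{o}\phi\Big(\frac{x-o}\epsilon\Big),
\]
where $o$ runs over the centers of the cells, and $\theta>0$ is defined by
\begin{equation}\label{theta}
\theta^pN_k^m\epsilon^{m-sp}=2^{-kp}.
\end{equation}
We have $\|D^2\Phi_k\|_p^p\le C\theta^pN_k^m\epsilon^m$ and $\|D^3\Phi_k\|_p^p\le C\theta^pN_k^m\epsilon^{m-p}$. By interpolation,
\[
\|D^2\Phi_k\|_{W^{s,p}(\R^m)}\le C2^{-k}.
\]
The product $N_k\epsilon$ does not depend on $N_k$, so $\theta\to0$ as $N_k\to\infty$. We fix $N_k$ so large that $\theta\le1/2$, $\Phi_k\le\gamma_k$ and $\|\Phi_k\|_{C^2}\le2^{-k}/10$. Let $\Phi=\sum_k\Phi_k$ and
\[
\Omega=\{z:\ |z|^2-F(x_m)+\Phi(x)<1\}.
\]
The defining function is $C^2$ and uniformly convex, so $\Omega$ is a bounded, uniformly convex $C^2$ domain. Over $\{|x|<1/2\}$ its boundary consists of the graphs
\[
z_0=\pm\big(1-|x|^2+F(x_m)-\Phi(x)\big)^{1/2},
\]
whose slope is at most $1$. Elsewhere it is smooth. Thus $\partial\Omega\in C^2\cap W^{2+s,p}$.

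\sub{8.2. A formula for $\ell$.}
Let $y$ be the point of the upper graph over $x$, where $|x|<1/2$. Put
\[
\varrho(x)=\big(1+F(x_m)-x_mF'(x_m)+\tfrac14F'(x_m)^2\big)^{1/2},\qquad\kappa(x)=\frac{\varrho(x)}{\ell(y)}-1 .
\]
The function $\varrho$ is smooth and positive, and $\ell$ is continuous, positive and bounded. Suppose that $\ell\in W^{s,p}(\partial\Omega)$. Then $\kappa\in W^{s,p}(\{|x|<1/4\})$. We shall contradict this by proving
\begin{equation}\label{goal}
[\kappa]^p_{Q_k}\ge c\,2^{-kp}\log L_k,
\end{equation}
with $c$ independent of $k$.

Let $x\in Q_k\setminus\supp\Phi$, and let $Y=(0,\dots,0,\frac12F'(x_m))\in\R^n$. Then $|Y-y|=\varrho(x)$, and the inner unit normal at $y$ is $\nu=(Y-y)/\varrho(x)$. By \eqref{char},
\[
\frac1{\ell(y)}=\sup_{z\in\partial\Omega\setminus\{y\}}\frac{2\nu\cdot(z-y)}{|z-y|^2}.
\]
For $z=(z_0,x')\in\partial\Omega$ we compute
\[
2(Y-y)\cdot(z-y)-|z-y|^2=2Y\cdot(z-y)+|y|^2-|z|^2=\Phi(x')-\Delta(x'_m,x_m).
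\]
So $\kappa(x)$ is the supremum of $(\Phi(x')-\Delta(x_m',x_m))/|z-y|^2$. Taking $x'_m=x_m$ shows that it is nonnegative. Since $\Phi_i\le\gamma_i$, the numerator can be positive only for $x'\in\supp\Phi_k$. Also $|z-y|\ge|x'-x|$ always, and $|z-y|\le2|x'-x|$ on the upper graph. Hence
\begin{equation}\label{K}
\tfrac14K(x)\le\kappa(x)\le K(x),\qquad
K(x)=\sup_{x'\in\supp\Phi_k}\frac{\big(\Phi_k(x')-\Delta(x_m',x_m)\big)_+}{|x'-x|^2}.
\end{equation}

\sub{8.3. Proof of \eqref{goal}.}
Let $O$ be a cube of side $6a$, or an annulus with radii $a$ and $32a$. Suppose that the values of $\kappa$ on one subset of $O$ exceed those on another by at least $\tau$, and that both subsets have measure at least $ca^m$. Then
\begin{equation}\label{low}
[\kappa]_O^p\ge c\,\tau^pa^{m-sp}.
\end{equation}
For $s<1$ this follows from the definition, and for $s=1$ from Poincar\'e's inequality. The quantity $[\kappa]^p_O$ is superadditive over disjoint sets $O$. By \eqref{theta}, it is therefore enough to show that each cell contributes at least $c\,\theta^p\epsilon^{m-sp}\log L$. Fix a cell, with center $o$.

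\medskip\noindent{\bf Case 1.}
Here $\Delta=0$ on $J_k\times J_k$. Consider the disjoint annuli
\[
O=\{a<|x-o|<32a\},\qquad a=32^i\epsilon,\quad i\ge0,\quad 32a\le L\epsilon .
\]
There are at least $c\log L$ of them. They lie in the cell and miss $\supp\Phi$. Where $a<|x-o|<2a$, the choice $x'=o$ in \eqref{K} gives $\kappa\ge\theta\epsilon^2/(16a^2)$. Where $16a<|x-o|<32a$, the distance to $\supp\Phi_k$ is at least $15a$, so $\kappa\le\theta\epsilon^2/(225a^2)$. By \eqref{low},
\[
[\kappa]_O^p\ge c\,\theta^p\epsilon^{2p}a^{m-(2+s)p}\ge c\,\theta^p\epsilon^{m-sp},
\]
because $a\ge\epsilon$ and $(2+s)p\le m$. Summing over the annuli gives the required bound.

\medskip\noindent{\bf Case 2.}
Here $\Delta(a,b)=(a-b)^2/2$. For $\mathbf i\in\mathbb Z^{m-1}$ with $0<|\mathbf i|\le L/6$, let $O_{\mathbf i}$ be the open cube of side $6\epsilon$ centered at $o+6\epsilon(\mathbf i,0)$. These cubes are disjoint, lie in the cell, and miss $\supp\Phi$.

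Let $x\in O_{\mathbf i}$. If $|x_m-o_m|<\epsilon/2$, the choice $x'=(o_1,\dots,o_{m-1},x_m)$ in \eqref{K} gives $\kappa(x)\ge c\,\theta|\mathbf i|^{-2}$. If $2\epsilon<|x_m-o_m|<3\epsilon$, then every $x'\in\supp\Phi_k$ has $|x_m'-x_m|>\epsilon$. In that case $\Delta(x_m',x_m)\ge\epsilon^2/2\ge\Phi_k(x')$, and $\kappa(x)=0$. By \eqref{low},
\[
\sum_{\mathbf i}[\kappa]^p_{O_{\mathbf i}}\ge c\,\theta^p\epsilon^{m-sp}\sum_{0<|\mathbf i|\le L/6}|\mathbf i|^{-2p}\ge c\,\theta^p\epsilon^{m-sp}\log L,
\]
because $2p\le m-1$.

\medskip
Thus \eqref{goal} holds in both cases. Its right side tends to infinity, so $\ell\notin W^{s,p}(\partial\Omega)$. \qed

\end{document}
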